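\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\cT}{\mathcal T}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{Twisted Morava K-theory and a comparison theorem for fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
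An isomorphism in Morava K-theory $K(n)$ need not be an isomorphism in twisted $K(n)$, and the classical comparison theorem for fibrations fails for $K(n)$. We show that both failures are repaired by assuming an equivalence at a higher chromatic level $m$. A map of fibrations which is a $K(m)$-equivalence on base and total spaces is a $K(n)$-equivalence on fibers, provided each base is a simply connected finite-dimensional complex and $m-n$ exceeds an explicit bound. The best possible value $m=n+1$ works for suspensions, and for complexes whose dimension is at most about the $(1+1/n)$-th power of their connectivity. We deduce a vanishing theorem for the periodic homotopy groups of finite complexes. We also show that some hypothesis on the base is needed: at odd primes, the universal twist of K-theory gives a $K(2)$-equivalence whose fiber, a connective cover of the unitary group, is not $K(1)$-acyclic.
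\end{abstract}

\tableofcontents

\section{Introduction}

Twisted homology is the natural language for fibrations. The homology of a total space is the homology of the base with coefficients twisted by the fiber, and a map is an isomorphism for all twisted coefficients exactly when its fibers are acyclic. For ordinary homology over a simply connected base, the untwisted theory already decides this. That is a case of Zeeman's comparison theorem \cite{Ze}, by which a map of fibrations that is a homology equivalence on base and total spaces is one on fibers. Our aim is a theorem of this kind for Morava K-theory.

\medskip
Fix a prime $p$, and let $K(n)$ be Morava K-theory at chromatic level $n\geq 1$, with coefficients $\F_p[v_n^{\pm1}]$. Its twists by classes in $H^{n+2}(X;\Z)$ were constructed by Sati and Westerland \cite{SW}. Sati and Yarosh \cite{SY} computed the twisted theory along the Whitehead towers of the orthogonal and unitary groups. They point out that the K\"unneth theorem has no general counterpart for fibrations, and they work with Eilenberg-MacLane fibers. They also use the fact that a map with $K(n)$-acyclic fiber is a $K(n)$-equivalence. We are concerned with the converse, for arbitrary fibers.

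\medskip
At a fixed level the converse is false. By Ravenel and Wilson \cite{RW}, the map $*\to K(\Z/p,n+1)$ is a $K(n)$-equivalence whose fiber is not $K(n)$-acyclic. For fibrations of H-spaces, Bousfield \cite{Bo97} showed that $K(n)$-localization preserves fiber sequences up to an error with at most three homotopy groups. For other spaces the failure is more serious. Langsetmo and Stanley \cite{LS} found $K(1)$-equivalences between Moore spaces which do not loop to $K(1)$-equivalences and are not isomorphisms on $v_1$-periodic homotopy groups. Accordingly, convergence theorems for the Eilenberg-Moore spectral sequence need special bases, such as the finite Postnikov systems of Bauer \cite{Ba}. Likewise, Barkan, Heuts and Shi \cite{BHS} pass from periodic homology to periodic homotopy by assuming either H-space structures or a homology equivalence on loop spaces. For results in the direction from homotopy to homology, see also \cite{BHM}.

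\medskip
Which chromatic level should one then assume? Bousfield \cite{Bo99} and Wilson \cite{W99} proved that a $K(m)$-equivalence of spaces is a $K(n)$-equivalence for $1\leq n<m$. The first effect that we find is that the higher level also controls the \emph{fibers}, over the following bases.

\begin{definition}[Admissible spaces]\label{def-adm}
Let $1\leq n<m$. A space is \emph{$(m,n)$-admissible} if it is homotopy equivalent to one of the following:

\noindent{\bf (i)} the suspension of a connected finite-dimensional CW complex;

\noindent{\bf (ii)} a CW complex with one $0$-cell and all other cells in dimensions from $c$ to $d$, where
\[
2\leq c\leq d\leq \max\big\{(c-1)p^{m-n},\; 2(c/4)^{m/n}\big\}\;.
\]
\end{definition}

Thus \emph{every} simply connected complex of dimension $d\geq3$ is admissible once $m-n\geq\log_p d$. For $m=n+1$, condition (ii) covers each range $d\leq kc$, with $k$ fixed, as soon as $c$ is large.

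\begin{theorem}[Comparison theorem for Morava K-theory]\label{thm-main}
Let $1\leq n<m$, and consider a map of fibrations over $(m,n)$-admissible spaces
\[
\xymatrix@R=1.3em{F\ar[r]\ar[d]&P\ar[r]\ar[d]&X\ar[d]\\ F'\ar[r]&P'\ar[r]&X'\;.}
\]
If $X\to X'$ and $P\to P'$ are $K(m)$-equivalences, then $F\to F'$ is a $K(n)$-equivalence.
\end{theorem}

Nothing is assumed about the fibers or the total spaces. When the bases are suspensions, the map between them need not be a suspension. When they are points, we recover the theorem of Bousfield and Wilson. The case $m=n$ fails already over spheres (Example \ref{ex-sphere}).

\begin{corollary}[Twisted Morava K-homology and loop spaces]\label{cor-tw}
Let $f:A\to X$ be a $K(m)$-equivalence from any space to an $(m,n)$-admissible space.

\noindent{\bf (i)} The homotopy fiber of $f$ is $K(n)$-acyclic. Hence $f$ is an isomorphism on twisted $K(n)$-homology for every twist on $X$, of any rank.

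\noindent{\bf (ii)} If $A$ is also $(m,n)$-admissible, then $\Omega f$ is a $K(n)$-equivalence.
\end{corollary}

The second effect is the \emph{vanishing} of unstable periodic homotopy groups under a stable hypothesis.

\begin{corollary}[Periodic homotopy groups]\label{cor-per}
{\bf (i)} Let $C$ be a $K(m)$-acyclic finite complex which is $(m,n)$-admissible or, more generally, is the mapping cone of a map from a connected space to an $(m,n)$-admissible space. Then the $v_i$-periodic homotopy groups of $C$ vanish for all $i\leq n$.

\noindent{\bf (ii)} A $K(m)$-equivalence between $(m,1)$-admissible spaces with $p$-primary torsion homotopy groups is an isomorphism on $v_1$-periodic homotopy groups.
\end{corollary}

In particular, the phenomenon of \cite{LS} cannot occur for a $K(2)$-equivalence between finite $p$-torsion suspensions. The third effect is that the comparison \emph{breaks down} in infinite dimensions. This happens in the Whitehead tower of the unitary group. The group $\op{BU}_\otimes=\op{SL}_1(ku)$ acts on the connective cover $\op{U}\langle5\rangle=\Omega^\infty\Sigma^5ku$, and its classifying space $\op{BBU}_\otimes$ is the simply connected space of twists of K-theory.

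\begin{theorem}[Failure over the space of twists]\label{thm-U}
Let $p$ be odd. The projection of the bundle over $\op{BBU}_\otimes$ with fiber $\op{U}\langle5\rangle$ is a $K(2)$-equivalence, although $\op{U}\langle5\rangle$ is not $K(1)$-acyclic.
\end{theorem}

Our main tool is an estimate for power operations in Morava E-theory at level $m$. We apply it to the Eilenberg-Moore tower \cite{Sm}, without needing that tower to converge. Each stage costs one suspension, which multiplies a power operation by an Euler class, and each stage pushes the operation deeper into a skeletal filtration. On the locus of height $n$ the two can be compared by a valuation, and for admissible spaces the gain exceeds the cost. The use of power operations and Euler classes to exploit instability goes back to Quillen \cite{Qu}. Hahn \cite{Ha} used power operations in E-theory to compare adjacent heights for $H_\infty$-rings. The role of unstable information from Brown-Peterson cohomology is modeled on \cite{Bo99}\cite{W99}.

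\medskip
We do not know whether $m=n+1$ suffices for every simply connected finite-dimensional base. We also leave open the telescopic version of the Bousfield-Wilson theorem, \cite[Question 2]{BHS}.

\medskip
The paper is arranged as follows. Section \ref{Sec-tools} contains the tools. We recall twisted Morava K-theory in Section \ref{Sec-tw}, produce a Brown-Peterson class of height $n$ in Section \ref{Sec-BP}, study its power operation in Section \ref{Sec-P}, and prove the main estimate in Section \ref{Sec-depth}. Section \ref{Sec-comp} contains the applications. We analyze the Eilenberg-Moore tower in Section \ref{Sec-tower}, prove Theorem \ref{thm-main} and its corollaries in Section \ref{Sec-main}, and prove Theorem \ref{thm-U} in Section \ref{Sec-U}.

\section{Tools from Morava K-theory and Morava E-theory}\label{Sec-tools}

\subsection{Twisted Morava K-theory}\label{Sec-tw}

All spaces have the homotopy type of CW complexes, and all colimits, cofibers and orbits are taken in the homotopical sense. A \emph{local system} on a space $X$ is a functor on the $\infty$-groupoid $X$. By a \emph{twist} we mean a local system $\mathcal L$ of $K(n)$-module spectra, and we put
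\[
K(n)_*(X;\mathcal L)=\pi_*\colim_X\mathcal L\;.
\]
The twists of \cite{SW} and \cite{SY} are of rank one.

\begin{lemma}[Acyclic fibers and twists]\label{lem-tw}
If the homotopy fibers $F_x$ of $f:A\to X$ are $K(n)$-acyclic, then $K(n)_*(A;f^*\mathcal L)\cong K(n)_*(X;\mathcal L)$ for every twist $\mathcal L$.
\end{lemma}
\begin{proof}
We have $\colim_Af^*\mathcal L\simeq\colim_{x\in X}(F_x)_+\wedge\mathcal L_x$, and each $(F_x)_+\wedge\mathcal L_x\to\mathcal L_x$ is an equivalence.
\end{proof}

\begin{example}[One level must be lost]\label{ex-sphere}
By \cite{HS} there is a finite suspension $V$ of type $n$ with a $K(n)$-equivalence $v:\Sigma^qV\to V$, $q>0$. Adding the identity to the adjoint of $v$ gives a map from $S^q$ to the pointed self-equivalences of $V$. This clutches a fibration $V\to P\to S^{q+1}$ with a section. The reduced Wang homomorphism is $\pm v_*$, so $P\to S^{q+1}$ is a $K(n)$-equivalence. Its fiber is not $K(n)$-acyclic.
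\end{example}

\subsection{Classes in Brown-Peterson cohomology}\label{Sec-BP}

Let $I_n=(p,v_1,\dots,v_{n-1})\subset BP_*$ and $E(n)=v_n^{-1}BP\langle n\rangle$. We need the following consequence of Wilson's splitting theorem.

\begin{theorem}[\cite{W75}]\label{thm-W}
For every pointed space $T$, the map $\widetilde{BP}{}^t(T)\to\widetilde{BP\langle n\rangle}{}^t(T)$ is onto for $t\leq0$.
\end{theorem}

We also use some standard facts (see \cite{La}\cite{Ra}). The class $v_n$ is invariant modulo $I_n$, and the primitives of $BP_*/I_n$ are $\F_p[v_n]$. If $W$ is a finite complex of type $n$, then the cohomology of $W$ with coefficients in any $BP$-module is killed by a fixed power of $I_n$, and smashing with $W$ turns $K(n)$-equivalences into $E(n)$-equivalences.

For a finite spectrum $Z$, a class $z\in BP^0(Z)$ is \emph{primitive} if it is killed by all Quillen operations $r_\alpha$ with $\alpha\neq0$. Equivalently, $z\wedge\eta\simeq\eta\wedge z$ as maps $Z\to BP\wedge BP$, where $\eta$ is the unit.

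\begin{lemma}[A primitive class of height $n$]\label{lem-class}
Let $T$ be a pointed space which is not $K(n)$-acyclic, and let $h:U\to\Sigma^\infty T$ be a $K(n)$-equivalence of spectra. Then there are a finite pointed complex $W$, a finite spectrum $Z$, a map $Z\to U\wedge W$ and a class $\xi\in\widetilde{BP}{}^0(T\wedge W)$ whose pullback $z\in BP^0(Z)$ is primitive and has annihilator contained in $I_n$.
\end{lemma}
\begin{proof}
Let $W$ have type $n$, with Spanier-Whitehead dual $W^\vee$. The spectrum $K(n)$ is built from $E(n)$ by finitely many cofiber sequences, and $T\wedge W$ is not $K(n)$-acyclic. So there is a nonzero class $x\in\widetilde{E(n)}{}^*(T\wedge W)$. Its pullback to $U\wedge W$ is nonzero, since $h\wedge W$ is an $E(n)$-equivalence. The spectrum $E(n)\wedge W^\vee$ has finite homotopy groups, so it receives no nonzero phantom maps. Hence $x$ is nonzero on $Z=U_0\wedge W$ for some finite spectrum $U_0$ mapping to $U$.

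The homotopy of $BP\langle n\rangle\wedge W^\vee$ is finitely generated over $\Z_{(p)}[v_n]$. Therefore the map $BP\langle n\rangle\wedge W^\vee\to E(n)\wedge W^\vee$ is an isomorphism on homotopy in high degrees. Since $T$ is a space, $v_n^ax$ lifts to $BP\langle n\rangle$ for large $a$. By Theorem \ref{thm-W} it then lifts to $BP$. Thus the image of
\[
\widetilde{BP}{}^*(T\wedge W)\longrightarrow BP^*(Z)
\]
contains a class which is not killed by any power of $v_n$.

Choose such a class $z$ of largest cohomological degree, which is possible because $Z$ is finite. The operations $r_\alpha$, $\alpha\neq0$, preserve the image and raise degree. So the classes $r_\alpha z$ are $v_n$-power torsion, and almost all of them are zero. Choose $w$ with $I_n^wBP^*(Z)=0$. If $a$ is a large power of $p$, then $v_n^a$ is invariant modulo $I_n^w$, and $r_\alpha(v_n^az)=v_n^ar_\alpha z=0$ for all $\alpha\ne0$. Replace $z$ by $v_n^az$. For large $a$ its degree is negative, and suspending $W$ and $Z$ makes the degree zero.

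The annihilator $\mathfrak q$ of $z$ is now an invariant ideal containing $I_n^w$. If $\mathfrak q\not\subset I_n$, a nonzero element of least degree in $(\mathfrak q+I_n)/I_n$ is primitive. Then $v_n^b\in\mathfrak q+I_n$ for some $b$, and $v_n^{bw}\in\mathfrak q$, which contradicts the choice of $z$.
\end{proof}

\subsection{Power operations and Euler classes}\label{Sec-P}

Let $E$ be Morava E-theory of height $m>n$. It is a $K(m)$-local, even periodic $E_\infty$-ring \cite{GH}, with
\[
E_0=W(\F_{p^m})[[u_1,\dots,u_{m-1}]]\;.
\]
It is Landweber exact over $BP$, and $I_n$ generates the ideal $(p,u_1,\dots,u_{n-1})$, for which we keep the name $I_n$. Put $r=m-n$. Fix $j\geq1$, to be chosen in Section \ref{Sec-tower}, and set
\begin{equation}\label{eq-kappa}
\Gamma=(\Z/p^j)^r,\qquad N=|\Gamma|,\qquad \kappa=(p^r-1)\,p^{(j-1)r}\big(1+p^n+\dots+p^{(j-1)n}\big)\;.
\end{equation}
We use a model of $B\Gamma$ with finite skeleta $B\Gamma^{(\ell)}$. The ring
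\[
R=E^0(B\Gamma)=E_0[[x_1,\dots,x_r]]/\big([p^j](x_1),\dots,[p^j](x_r)\big)
\]
is finite and free over $E_0$ \cite{HKR}. Write $\fx=(x_1,\dots,x_r)\subset R$.

\medskip
For a pointed space $T$ and $\xi\in\widetilde E^0(T)$, the power operation $\mathcal P(\xi)\in R\otimes_{E_0}\widetilde E^0(T)$ is the composite
\[
B\Gamma_+\wedge T\xrightarrow{\ \Delta\ }(T^{\wedge\Gamma})_{h\Gamma}\xrightarrow{\ \xi^{\wedge\Gamma}\ }(E^{\wedge\Gamma})_{h\Gamma}\longrightarrow E\;.
\]
It is multiplicative, natural for maps of spaces, and satisfies $\mathcal P(1)=1$. Let $\sigma$ generate $\widetilde E^0(S^2)$, and define $e\in R$ by $\mathcal P(\sigma)=e\sigma$. Then
\begin{equation}\label{eq-susp}
\mathcal P(\sigma^k\xi)=e^k\sigma^k\,\mathcal P(\xi)\;.
\end{equation}
The external power of $\sigma$ is a Thom class for the complex regular representation. So $e$ is a unit times the product of the Euler classes $e(\alpha)$ of the nontrivial characters $\alpha$ of $\Gamma$.

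By \eqref{eq-susp}, the formula $\Psi(y)=e^{-k}\sigma^{-k}\mathcal P(\sigma^ky)$, for large $k$, defines a map
\[
\Psi:E^0(Z)\longrightarrow R[1/e]\otimes_{E_0}E^0(Z)
\]
which is natural in finite spectra $Z$. On finite complexes it agrees with $\mathcal P$.

\begin{lemma}[Power operation on a primitive class]\label{lem-prim}
If $z\in BP^0(Z)$ is primitive, with image $z_E\in E^0(Z)$, then $\Psi(z_E)=1\otimes z_E$.
\end{lemma}
\begin{proof}
By compactness, $z$ and $\eta$ factor through a map $\iota:Q\to BP$ from a finite spectrum, in such a way that $z\wedge\eta\simeq\eta\wedge z$ as maps $Z\to Q\wedge Q$. The external product $\Psi(\iota_E)\times\iota_E$ pulls back to $\Psi(z_E)$ along the first map, and to $1\otimes z_E$ along the second.
\end{proof}

\begin{lemma}[Valuation of the Euler class]\label{lem-val}
There are a valued field $(L,\nu)$, a ring homomorphism $\chi:R\to L$ and a number $\epsilon>0$ such that $\chi(I_n)=0$, $\nu\geq0$ on $\chi(R)$, and
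\[
\nu(\chi(x_i))=\epsilon\quad(1\leq i\leq r),\qquad \nu(\chi(e))=\kappa\epsilon\;.
\]
\end{lemma}
\begin{proof}
Let $L$ be an algebraic closure of the fraction field of $O=E_0/I_n=\F_{p^m}[[u_n,\dots,u_{m-1}]]$. Let $\nu$ extend the order of vanishing at the maximal ideal of $O$. The $p$-divisible group $\mathbb G$ of $E$ has height $m$, and over $L$ its connected part has height $n$. Hence $\mathbb G[p^j](L)\cong(\Z/p^j)^r$. The $E_0$-algebra maps $R\to L$ correspond to homomorphisms from the character group of $\Gamma$ to $\mathbb G[p^j](L)$ \cite{HKR}. Let $\chi$ correspond to an isomorphism.

The ring $\chi(R)$ is finite over $O$, so $\nu\geq0$ on it. For $\alpha\neq1$, the element $y_\alpha=\chi(e(\alpha))$ is nonzero. It has positive valuation, being nilpotent modulo the maximal ideal of $O$. Over $O$ we have
\[
[p](x)=u_nx^{p^n}+x^{p^n+1}a(x)+x^{p^m}b(x)\;,
\]
where $a$ has coefficients in the maximal ideal and $b$ is a unit. At $x=y_\alpha$, the first two terms together have valuation $1+p^n\nu(y_\alpha)$, and the third has valuation $p^m\nu(y_\alpha)$.

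If $\alpha$ has order $p$ the sum vanishes, so $\nu(y_\alpha)=1/(p^m-p^n)<1$. If $\alpha$ has larger order, then inductively $\nu(y_{\alpha^p})<1$, which forces $\nu(y_{\alpha^p})=p^m\nu(y_\alpha)$. So characters of order $p^j$ have a common valuation $\epsilon$, and those of order $p^i$ have valuation $p^{m(j-i)}\epsilon$. There are $(p^r-1)p^{(i-1)r}$ of the latter. Since $(i-1)r+m(j-i)=(j-1)r+n(j-i)$, summing over $1\leq i\leq j$ gives $\kappa\epsilon$.
\end{proof}

\begin{lemma}[Skeletal filtration]\label{lem-skel}
Let $Z$ be a finite spectrum and $M=E^0(B\Gamma_+\wedge Z)$. Let $M^\ell\subset M$ be the kernel of restriction to $B\Gamma^{(\ell-1)}_+\wedge Z$. There is a constant $\ell_0$ such that $M^\ell\subset\fx^sM$ whenever $s\geq0$ and $\ell\geq2s+\ell_0$.
\end{lemma}
\begin{proof}
Consider the Atiyah-Hirzebruch spectral sequence with $E_2=H^*(B\Gamma;E^*Z)$. The map $B\Gamma\to(\CP)^r$ has a torus as fiber, so $E_2$ is finitely generated over the Noetherian ring $E^*[x_1,\dots,x_r]$. The $x_i$ are permanent cycles of filtration $2$. Hence $\bigoplus_\ell M^\ell/M^{\ell+1}$ is finitely generated over $E_0[x_1,\dots,x_r]$, and
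\[
M^\ell=\fx M^{\ell-2}+M^{\ell+1}
\]
for all $\ell$ beyond some $\ell_0\ge0$. Iterating gives $M^\ell=\fx M^{\ell-2}+M^{\ell'}$ for all $\ell'>\ell$. Finitely generated $E_0$-modules are compact, and their submodules are closed. So there is no $\lim^1$ term, $\bigcap_{\ell'}M^{\ell'}=0$, and compactness gives $M^\ell=\fx M^{\ell-2}$. The lemma follows by induction on $s$.
\end{proof}

\subsection{The depth of the diagonal}\label{Sec-depth}

\begin{definition}
A pointed space $D$ has \emph{depth at least $\ell$} if the diagonal $E\Gamma^{(\ell-1)}_+\wedge D\to D^{\wedge\Gamma}$ is $\Gamma$-equivariantly null-homotopic.
\end{definition}

In this case $\mathcal P(\xi)$ vanishes on $B\Gamma^{(\ell-1)}_+\wedge D$ for every $\xi\in\widetilde E^0(D)$. Also, $D\wedge W$ has depth at least $\ell$ for every $W$.

For a pair $(B,B')$ and a local system $\cT$ of pointed spaces on $B$, write $\cT(B,B')$ for the cofiber of $\colim_{B'}\cT\to\colim_B\cT$. We say that the pair has \emph{cells in $[a,b]$} if, up to homotopy, $B$ is obtained from $B'$ by attaching cells of dimensions from $a$ to $b$.

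\begin{lemma}[Lower bound for depth]\label{lem-depth}
If $(B,B')$ has cells in $[a,b]$, then $D=\cT(B,B')$ has depth at least $Na-b$.
\end{lemma}
\begin{proof}
Let $\partial\subset B^\Gamma$ consist of the points with some coordinate in $B'$. Let $\cT'$ be the external smash power of $\cT$ on $B^\Gamma$. Then $D^{\wedge\Gamma}=\cT'(B^\Gamma,\partial)$, and the diagonal of $D$ factors equivariantly as
\[
\cT(B,B')\longrightarrow(\Delta^*\cT')(B,B')\longrightarrow\cT'(B^\Gamma,\partial)\;,
\]
where the second map is induced by the diagonal $\Delta$ of $B$. Put $S=E\Gamma^{(Na-b-1)}$. The pair $S\times(B,B')$ is built from free $\Gamma$-cells of dimension less than $Na$, while $(B^\Gamma,\partial)$ is $(Na-1)$-connected. So the map $S\times(B,B')\to(B^\Gamma,\partial)$ compresses equivariantly into $\partial$. After smashing its source with $S_+$, the second map above therefore factors through $\cT'(\partial,\partial)\simeq*$.
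\end{proof}

The next statement is our main estimate.

\begin{proposition}[Upper bound for depth]\label{prop-key}
Let $T$ be a pointed space which is not $K(n)$-acyclic, and let $h:U\to\Sigma^\infty T$ be a $K(n)$-equivalence. There is a constant $c_0$ with the following property. Let $k\geq k'\geq0$, let $D$ have depth at least $\ell$, and let $g:\Sigma^{2k'}D\to\Sigma^{2k}T$ be a map of spaces. If $\Sigma^{2k}h$ factors through $\Sigma^\infty g$ after $K(m)$-localization, then
\[
\ell\leq2(k-k')\kappa+c_0\;.
\]
\end{proposition}
\begin{proof}
Take $W$, $Z$, $\xi$ and $z$ from Lemma \ref{lem-class}. Smash $T$, $U$ and $D$ with $W$, which preserves the depth bound and the factorization. From now on we regard $\xi$ as a class in $\widetilde E^0(T)$.

Let $\varphi\in M=R\otimes_{E_0}E^0(Z)$ be the pullback of $\mathcal P(\xi)$. The map $Z\to\Sigma^\infty T$ factors through a finite subcomplex of $T$, so Lemma \ref{lem-prim} gives $\varphi=1\otimes z_E$ in $M[1/e]$. By Landweber exactness, applied to the subcomodule $BP_*z$, the annihilator of $z_E$ lies in $I_n$. Let $\overline M$ be the image of $M$ in $M[1/e]$. Since $R[1/e]$ is flat over $E_0$ and $\chi(e)\neq0$, we conclude that
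\begin{equation}\label{eq-ann}
a\in R\ \text{ and }\ a\varphi=0\text{ in }\overline M\quad\Longrightarrow\quad\chi(a)=0\;.
\end{equation}
The Artin-Rees lemma gives $s_0$ such that $\fx^s\overline M\cap R\varphi\subset\fx^{s-s_0}\varphi$ for all $s\geq s_0$. Neither $s_0$ nor the constant $\ell_0$ of Lemma \ref{lem-skel} depends on $g$.

Now write $g^*(\sigma^k\xi)=\sigma^{k'}\xi'$ with $\xi'\in\widetilde E^0(D)$. Since $g$ is a map of spaces, \eqref{eq-susp} gives
\[
e^k\,g^*\big(\sigma^k\mathcal P(\xi)\big)=e^{k'}\sigma^{k'}\mathcal P(\xi')\;.
\]
The function spectra from $B\Gamma_+$ and from its skeleta to $E$ are $K(m)$-local. So we can pull this identity back along the map $\Sigma^{2k}Z\to L_{K(m)}\Sigma^\infty\Sigma^{2k'}D$ given by the factorization. We obtain $e^k\varphi=e^{k'}\varphi'$, where $\varphi'\in M^\ell$ by the depth hypothesis.

Put $s=\lfloor(\ell-\ell_0)/2\rfloor$ and suppose $s\geq s_0$. By Lemma \ref{lem-skel}, $e^{k-k'}\varphi$ lies in $\fx^s\overline M$, and hence in $\fx^{s-s_0}\varphi$. By \eqref{eq-ann}, $\chi(e)^{k-k'}\in\chi(\fx^{s-s_0})$. Taking valuations and using Lemma \ref{lem-val} gives
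\[
s-s_0\leq(k-k')\kappa\;.
\]
This also holds if $s<s_0$. So we may take $c_0=2s_0+\ell_0+1$.
\end{proof}

\section{Comparison of Morava K-homology in fibrations}\label{Sec-comp}

\subsection{The Eilenberg-Moore tower over an admissible base}\label{Sec-tower}

Let $X$ be connected and let $G$ be a topological group with $BG\simeq X$. We identify pointed $G$-spaces $T$ with local systems of pointed spaces on $X$, so that the pointed orbits are $T_{hG}=\colim_XT$. Let $JT$ be the cofiber of the map from $T$ to the constant system with value $T_{hG}$. The boundary maps $JT\to\Sigma T$ compose to give maps of spaces
\[
g_k:J^kT\longrightarrow\Sigma^kT\;.
\]
Let $C_k(T)$ be the cofiber of $\Sigma^{-k}\Sigma^\infty J^kT\to\Sigma^\infty T$. These constructions are natural for maps $(G,T)\to(G',T')$, meaning a homomorphism together with an equivariant map.

\begin{lemma}[Invariance of the tower]\label{lem-inv}
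If a map $(G,T)\to(G',T')$ induces $K(m)$-equivalences $BG\to BG'$ and $T_{hG}\to T'_{hG'}$, then $C_k(T)\to C_k(T')$ is a $K(m)$-equivalence for every $k$.
\end{lemma}
\begin{proof}
The spectrum $C_k(T)$ has a natural finite filtration with quotients $\Sigma^{-i}\Sigma^\infty(J^iT)_{hG}$, for $0\leq i<k$. The claim follows by induction from the natural cofiber sequences
\[
(J^iT)_{hG}\longrightarrow BG_+\wedge(J^iT)_{hG}\longrightarrow(J^{i+1}T)_{hG}\;.\qedhere
\]
\end{proof}

\begin{lemma}[Depth of the tower]\label{lem-tower}
{\bf (i)} If $X=\Sigma Y$ with $Y$ connected and $(Y,*)$ has cells in $[1,b]$, then $J^kT\simeq\Sigma^kD_k$ as spaces, where $D_k$ has depth at least $k(N-b)$.

\noindent{\bf (ii)} If $(X,*)$ has cells in $[c,d]$, then $J^kT$ has depth at least $k(cN-d)$.
\end{lemma}
\begin{proof}
(i) The space $JT$ is $T(X,*)$. Write $X$ as a union of two cones, replace the base point by one of them, and trivialize $T$ over the other. This gives $JT\simeq\Sigma Y\wedge T$ as spaces. Applying it to $T,JT,J^2T,\dots$ gives the claim with $D_k=Y^{\wedge k}\wedge T$, by Lemma \ref{lem-depth}.

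(ii) We construct pairs $(X^k,B_k(x))$ with cells in $[kc,kd]$, functorially in $x\in X$, together with natural equivalences
\[
(J^kT)_x\simeq\cT_k(X^k,B_k(x))\;,
\]
where $\cT_k$ is the pullback of $T$ along the last projection. Lemma \ref{lem-depth} then finishes the proof.

Take $B_1(x)=\{x\}$. Given $B_k$, put $\widetilde B=\colim_{y\in X}B_k(y)$, which maps to $X\times X^k$. Commuting colimits gives $(J^kT)_{hG}\simeq\cT_{k+1}(X\times X^k,\widetilde B)$. So the required equivalence holds for $k+1$ with
\[
B_{k+1}(x)=\big(\{x\}\times X^k\big)\cup_{B_k(x)}\widetilde B\;.
\]
To count cells, take $x$ to be the base point and filter the first factor $X$ by skeleta. Each $i$-cell, $c\leq i\leq d$, attaches a copy of $(D^i,S^{i-1})\times(X^k,B_k(x))$. Hence the new pair has cells in $[(k+1)c,(k+1)d]$.
\end{proof}

\begin{lemma}[Choice of the group $\Gamma$]\label{lem-num}
If $c$ and $d$ satisfy Definition \ref{def-adm}(ii), then $cN-d>\kappa$ for some $j\geq1$.
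\end{lemma}
\begin{proof}
If $d\leq(c-1)p^r$, take $j=1$. Then $cN-d\geq p^r>\kappa$.

Otherwise $d\leq2(c/4)^{m/n}$. Put $s_j=1+p^n+\dots+p^{(j-1)n}$, so that $\kappa<Ns_j$ by \eqref{eq-kappa}. Take $j$ maximal with $s_j\leq c/2$. Then $c/2<s_{j+1}<2p^{jn}$, and so $N>(c/4)^{r/n}$. It follows that $cN-\kappa>cN/2>2(c/4)^{m/n}\geq d$.
\end{proof}

\begin{theorem}[Vanishing theorem]\label{thm-van}
Let $BG$ be $(m,n)$-admissible. Suppose that $(G,T)\to(G',T')$ induces $K(m)$-equivalences $BG\to BG'$ and $T_{hG}\to T'_{hG'}$. If $T'$ is $K(n)$-acyclic, then so is $T$.
\end{theorem}
\begin{proof}
Let $h:U\to\Sigma^\infty T$ be the fiber of $\Sigma^\infty T\to\Sigma^\infty T'$. It is a $K(n)$-equivalence. The composite $U\to C_{2k}(T)\to C_{2k}(T')$ is null. By Lemma \ref{lem-inv}, the first of these maps is null after $K(m)$-localization. So, for every $k$, the map $\Sigma^{2k}h$ factors $K(m)$-locally through $g_{2k}$.

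Suppose that $T$ is not $K(n)$-acyclic. If $BG$ is a suspension, choose $j$ with $N>b$ in Lemma \ref{lem-tower}(i). Proposition \ref{prop-key} with $k'=k$ gives
\[
2k(N-b)\leq c_0\quad\text{for all }k\;,
\]
which is impossible. In the other case choose $j$ by Lemma \ref{lem-num}. Lemma \ref{lem-tower}(ii) and Proposition \ref{prop-key} with $k'=0$ give
\[
2k(cN-d)\leq2k\kappa+c_0\quad\text{for all }k\;,
\]
which is again impossible.
\end{proof}

\subsection{Fibers, loop spaces and periodic homotopy groups}\label{Sec-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Model $X\to X'$ by a homomorphism $G\to G'$. Then $F\to F'$ is an equivariant map which induces $P\to P'$ on orbits. We proceed in three steps.

\medskip
First suppose that $X\to X'$ is the identity. The cofiber $T$ of $F_+\to F'_+$ is a pointed $G$-space with $K(m)$-acyclic orbits. Theorem \ref{thm-van}, applied to $(G,T)\to(G,*)$, shows that $T$ is $K(n)$-acyclic. This proves the theorem in this case. Taking $P'=X$, we see that any $K(m)$-equivalence with admissible target has $K(n)$-acyclic fiber.

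\medskip
Next we show, in the general case, that $G\to G'$ is a $K(n)$-equivalence. Let $T$ be the cofiber of $G_+\to G'_+$, as a pointed $G$-space, and put $T'=G'_+\wedge_GT$. Then $T_{hG}\simeq T'_{hG'}$. The space $T'$ is the cofiber of a section of the multiplication map $G'\times_GG'\to G'$. That map has fiber $G'/G$, which is the fiber of $X\to X'$ and is $K(n)$-acyclic by the first step. So $T'$ is $K(n)$-acyclic. By Theorem \ref{thm-van}, so is $T$.

\medskip
Finally, factor the map on fibers as
\[
F\simeq G\times_GF\longrightarrow G'\times_GF\longrightarrow F'\;.
\]
The first map is a $K(n)$-equivalence by the second step, applied in each degree of the bar construction. The second is a map of $G'$-spaces which induces $P\to P'$ on orbits. It is a $K(n)$-equivalence by the first step.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-tw}]
Part (i) is the first step above together with Lemma \ref{lem-tw}. Part (ii) is the second step.
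\end{proof}

To pass to homotopy groups, let $T(i)$ be the telescope of a $v_i$-self map of a type $i$ complex, with $T(0)$-homology meaning rational homology. We use two known results.

\begin{theorem}\label{thm-known}
{\bf (i)} {\rm \cite[Lemma 2.3]{LMMT}} A $K(i)$-acyclic ring spectrum is $T(i)$-acyclic.

\noindent{\bf (ii)} {\rm \cite[Theorems 1.1, 1.2 and Lemma 2.4]{BHS}} Let $C$ be simply connected and $p$-local. If $\Omega C$ is $T(i)$-acyclic for $0\leq i\leq n$, then the $v_i$-periodic homotopy groups of $C$ vanish for $i\leq n$. Let $f$ be a map of simply connected spaces with $p$-primary torsion homotopy groups. If $\Omega f$ is a $T(n)$-equivalence, then $f$ is an isomorphism on $v_n$-periodic homotopy groups.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor-per}]
(i) Let $C$ be the mapping cone of $f:A\to X$, with $X$ admissible and $A$ connected, possibly a point. Then $C$ is simply connected and $f$ is a $K(m)$-equivalence. The path fibration of $C$ defines a twist $\mathcal L$ with fiber $K(n)\wedge(\Omega C)_+$. Excision and Corollary \ref{cor-tw}(i) give
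\[
\widetilde{K(n)}_{*-1}(\Omega C)\cong K(n)_*(C,*;\mathcal L)\cong K(n)_*(X,A;\mathcal L)=0\;.
\]
By the Bousfield-Wilson theorem, $\Omega C$ is $K(i)$-acyclic for $1\leq i\leq n$.

Let $I\simeq\Sigma^\infty\Omega C$ be the fiber of the augmentation of the ring spectrum $\Sigma^\infty_+\Omega C$. Since $C$ is finite, $I$ is a finite cell module over this ring. Its ring of module endomorphisms is therefore built from finitely many shifts of $I$, and so is $K(i)$-acyclic. By Theorem \ref{thm-known}(i) that ring is $T(i)$-acyclic, and hence so is its module $I$. Also $C$ is rationally acyclic, being finite and $K(m)$-acyclic, and hence so is $\Omega C$. Now apply Theorem \ref{thm-known}(ii) to the $p$-localization of $C$.

(ii) The theories $K(1)$ and $T(1)$ have the same equivalences, by the telescope conjecture at height one, due to Mahowald and Miller (see \cite{Ra}). Combine Corollary \ref{cor-tw}(ii) with Theorem \ref{thm-known}(ii).
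\end{proof}

\subsection{Twists of K-theory and a connective cover of the unitary group}\label{Sec-U}

We now prove Theorem \ref{thm-U}. Let $p$ be odd, $Y=\op{BU}_\otimes$ and $T=\op{U}\langle5\rangle$, so that $\Omega T=\op{BSU}$. Write $h_*$ for $K(2)$-homology with $v_2$ set equal to $1$, graded modulo $2$. The argument rests on an idempotent ideal, as in almost ring theory \cite{GR}.

\medskip
The ring $\Lambda=h_*\CP$ has the usual basis $\beta_0=1,\beta_1,\beta_2,\dots$. Put $\bar\beta(x)=\sum_{i\geq1}\beta_ix^i$. By \cite[Section 5]{RW}, $\Lambda$ is generated by the $\beta_{p^i}$, with relations $\beta_1^p=0$ and $\beta_{p^{i+1}}^p=\beta_{p^i}$. Thus
\[
\Lambda=V/(t^p),\qquad V=\F_p[t^{1/p^\infty}],\qquad\beta_{p^i}=t^{1/p^i}\;.
\]
Let $\fm\subset V$ be generated by the positive powers of $t$. The augmentation ideal of $\Lambda$ is $\fn=\fm/t^pV$, and it is a faithful $\Lambda$-module.

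\begin{lemma}[The homology of $\op{U}\langle5\rangle$ as a module]\label{lem-mod}
There is an algebra map $\rho:h_*Y\to\Lambda$ and an isomorphism of $h_*Y$-modules
\[
\widetilde h_*T\cong\bigoplus_{d\geq1}{\textstyle\bigwedge^d}\big(\fm/t^p\fm\big)\;,
\]
where $h_*Y$ acts through its coproduct and $\rho$. Consider the map $(\CP)^k\to Y$ classifying $1+\sum_i(L_i-1)$, and the image in $h_*Y[[x_1,\dots,x_k]]$ of the grouplike series $\bigotimes_i(1+\bar\beta(x_i))$. Then $\rho$ sends this image to $1+\sum_i\bar\beta(x_i)$.
\end{lemma}
\begin{proof}
The algebra $h_*\op{BSU}$ is polynomial on even generators. Let $Q$ be its module of indecomposables. The bar spectral sequence for $T$ is multiplicatively generated in filtration one, so it collapses, and the homology suspension induces $\bigwedge^*Q\cong h_*T$. This is an isomorphism of $h_*Y$-modules, since $Y$ acts by infinite loop maps.

By \cite[Theorem 2.29]{AHS}, $h_*\op{BSU}$ is the ring carrying the universal normalized symmetric multiplicative $2$-cocycle on the formal group. The cocycle is induced by $(L_1-1)(L_2-1):(\CP)^2\to\op{BSU}$. Linearizing the symmetry and cocycle conditions gives
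\[
Q=(\fn\otimes\fn)/(a\otimes b-b\otimes a,\ ab\otimes c-a\otimes bc)\;.
\]
The ideal $\fm$ is flat and idempotent, so multiplication gives $\fn\otimes_\Lambda\fn\cong\fm/t^p\fm$. The symmetry relation is then automatic, and $Q\cong\fm/t^p\fm$.

The indecomposables of $h_*\op{BU}$ are identified with $\fn$ by $L-1$. For $y=1+\sum_i(L_i-1)$ we have
\[
y\cdot(L-1)=(L-1)+\sum_i\big((L_iL-1)-(L_i-1)-(L-1)\big)\;.
\]
So on indecomposables the action multiplies $\bar\beta(x)$ by $1+\sum_i\bar\beta(x_i)$. The images of the groups $h_*((\CP)^k)$ span $h_*Y$. Hence each element of $h_*Y$ acts on $\fn$ as multiplication by a unique element of $\Lambda$, and this defines $\rho$. The product $\op{BU}\wedge\op{BU}\to\op{BSU}$ is equivariant in the first variable, so $h_*Y$ also acts on $Q$ through $\rho$.
\end{proof}

Fix $d\geq1$. Let $S=(V^{\otimes d})^{\Sigma_d}$ be the perfect ring of symmetric polynomials in variables $t_1,\dots,t_d$ and their $p$-power roots. Let $\overline S=(\Lambda^{\otimes d})^{\Sigma_d}$. Orbit sums of monomials form bases of both rings, so $\overline S$ is a quotient of $S$. It is local with residue field $\F_p$. The coproduct and $\rho$ give an algebra map $h_*Y\to\overline S$. Let $\fb\subset\overline S$ be the ideal generated by the image of the augmentation ideal.

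\begin{lemma}[The augmentation ideal generates]\label{lem-ideal}
The ideal $\fb$ is the maximal ideal of $\overline S$.
\end{lemma}
\begin{proof}
Write $q_w=\sum_ix_i^w$, and let $\beta_w^{(l)}$ denote $\beta_w$ in the $l$-th tensor factor. By Lemma \ref{lem-mod},
\[
\prod_{l=1}^d\Big(1+\sum_{w\geq1}\beta_w^{(l)}q_w\Big)\equiv1\pmod{\fb}
\]
for any number of variables $x_i$. In characteristic $p$ we have $q_{pw}=q_w^p$, and the symmetric functions $q_w$ with $p\nmid w$ are algebraically independent. So we may set $q_1=z$ and set the other $q_w$ with $p\nmid w$ equal to zero. This gives
\begin{equation}\label{eq-z}
\prod_{l=1}^d\Big(1+\sum_{i\geq0}t_l^{p^{-i}}z^{p^i}\Big)\equiv1\pmod{\fb}\;.
\end{equation}
For positive $w\in\Z[1/p]$, define $c_w\in S$ by
\begin{equation}\label{eq-c}
\prod_{l=1}^d\big(1+\theta_l(z)\big)=1+\sum_wc_wz^w,\qquad\theta_l(z)=\sum_{i\in\Z}t_l^{p^{-i}}z^{p^i}\;.
\end{equation}
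Each $c_w$ is a finite sum, because $w$ is a sum of at most $d$ powers of $p$ in only finitely many ways. The terms with $i<0$ vanish in $\Lambda$, so \eqref{eq-z} shows that every $c_w$ maps into $\fb$. Moreover $c_{pw}^p=c_w$. Hence the $c_w$ generate a radical ideal $\mathfrak c$ of the perfect ring $S$.

We claim that the origin is isolated among the common zeros of the $c_w$ in affine $d$-space. Granting this, the localization of $S/\mathfrak c$ at the origin is reduced and has only one prime, so it is $\F_p$. The ring $\overline S/\fb$ is a quotient of this localization, and the lemma follows.

If the origin is not isolated, then a curve of common zeros passes through it. A branch of the curve gives a common zero $(t_1,\dots,t_d)\neq0$, with all $|t_l|<1$, in a complete algebraically closed nonarchimedean field of characteristic $p$. For $|z|<1$ the series $\theta_l(z)$ converge and are additive in $z$. By \eqref{eq-c}, the points $(\theta_1(z),\dots,\theta_d(z))$ form an additive subgroup $H$ contained in the hypersurface $\prod_l(1+y_l)=1$.

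The group $H$ is infinite. Indeed, choose $t_l\neq0$ and a positive integer $k$ which is not a power of $p$. The exponents $p^{-i}+kp^i$ are distinct and at least $2\sqrt k$, so
\[
0<|\theta_l(t_l^k)|\leq|t_l|^{2\sqrt k}\;,
\]
and we may let $k$ grow. The identity component of the Zariski closure of $H$ is therefore a connected unipotent group of positive dimension. As a variety it is an affine space. The functions $1+y_l$ are units on it, so they are constant. Then it is a single point, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-U}]
The bundle has a section, whose cofiber is $T_{hY}$. By Lemma \ref{lem-mod} and the bar spectral sequence
\[
\op{Tor}^{h_*Y}\big(\F_p,\widetilde h_*T\big)\Longrightarrow\widetilde h_*(T_{hY})\;,
\]
it suffices to show that $\op{Tor}^{h_*Y}\big(\F_p,\bigwedge^d(\fm/t^p\fm)\big)=0$ for each $d\geq1$.

The ideal $\fm$ is the union of the principal ideals $(t^{1/p^i})$. So $\fm/t^p\fm$ is a sequential colimit of copies of $\Lambda$, along multiplications by elements $t^\delta$ with $\delta>0$. Our Tor group is thus a colimit of copies of $\op{Tor}^{h_*Y}(\F_p,\bigwedge^d\Lambda)$, along multiplications by $(t_1\cdots t_d)^\delta\in\overline S$. Since $h_*Y$ is commutative, each copy is an $\overline S$-module killed by $\fb$. By Lemma \ref{lem-ideal} all the maps in the sequence are zero, so the colimit vanishes.

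Finally, the first paragraph of the proof of Lemma \ref{lem-mod} applies equally to $K(1)$. It shows that $K(1)_*T$ is the exterior algebra on the nonzero module of indecomposables of $K(1)_*\op{BSU}$. So $T$ is not $K(1)$-acyclic.
\end{proof}

\medskip
Theorem \ref{thm-U} shows that a loss of one chromatic level does not always suffice. It would be interesting to know whether the loss can be arbitrarily large over infinite-dimensional simply connected bases, and the higher connective covers of $\op{U}$ are natural candidates. In finite dimensions, the first case that we cannot decide is whether every simply connected finite complex of type $3$ has vanishing $v_1$-periodic homotopy groups.

\end{document}
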